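\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{bbm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oS}{\overline{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tp}{\overset{{\rm P}}{\to}}

\title{Domains of attraction of divergent perpetuities\\ in the contractive case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(M_k,Q_k)_{k\in\mn}$ be i.i.d.\ random vectors whose components may be dependent and of either sign. We study the sums $Y_n=\sum_{k=1}^nM_1\cdots M_{k-1}Q_k$ and the Markov chain $X_n=M_nX_{n-1}+Q_n$ when $M_1\cdots M_n\to0$ a.s.\ but $(Y_n)$ diverges. We find a necessary and sufficient condition for $\log|Y_n|$ to have a nondegenerate limit law under some centering and scaling, and we compute all the limit laws. Convergence of this one sequence already forces a joint functional limit theorem for $(Y_n)$ and $(X_n)$ in the $J_1$-topology, the limits being extremal processes discounted by a subordinator. The starting point is that, with no assumption on the tails, $Y_n$ is a.s.\ asymptotic to its largest term. For slowly divergent perpetuities, which admit no affine normalization, we prove a limit theorem with a nonlinear one.
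\end{abstract}

\section{Introduction}\label{intro}

Consider a sequence $(M_k,Q_k)_{k\in\mn}$ of i.i.d.\ $\mr^2$-valued random vectors distributed as $(M,Q)$, and a random variable $X_0$ independent of this sequence. Write $\Psi_k(x):=M_kx+Q_k$, $\Pi_0:=1$ and $\Pi_n:=M_1\cdots M_n$. The forward and backward iterations of these maps are
$$X_n:=\Psi_n\circ\ldots\circ\Psi_1(X_0),\qquad Y_n:=\Psi_1\circ\ldots\circ\Psi_n(0)=\sum_{k=1}^n\Pi_{k-1}Q_k,$$
with $Y_0:=0$. For fixed $n$, the variables $X_n$ and $Y_n+\Pi_nX_0$ have the same law. Put
$$\xi:=\log|M|,\quad \eta:=\log^+|Q|,\quad \oF(x):=\mmp\{\eta>x\},$$
and, for $x>0$,
$$A(x):=\me(\xi^-\wedge x),\qquad J(x):=x/A(x).$$
The following conditions are {\it assumed throughout the paper}:
\begin{equation}\label{nontriv}
\mmp\{M=0\}=0,\qquad \mmp\{Q+Mr=r\}<1\quad\text{for all }r\in\mr,
\end{equation}
\begin{equation}\label{div}
\lim_{n\to\infty}\Pi_n=0\quad\text{a.s.},\qquad \me J(\eta)\1_{\{\eta>0\}}=\infty.
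\end{equation}
The first part of \eqref{div} defines the {\it contractive case}. In this case, under \eqref{nontriv}, Theorem 2.1 of Goldie and Maller \cite{GM} says that $(Y_n)$ converges a.s.\ if the expectation in \eqref{div} is finite, and that $|Y_n|\tp\infty$ if it is infinite. Thus \eqref{nontriv} and \eqref{div} describe all nondegenerate {\it divergent perpetuities} in the contractive case.

Pakes \cite{Pakes83} found limit laws for $\log|Y_n|$ when $M$ is constant and $Q\geq0$. Buraczewski and Iksanov \cite{BI} proved functional limit theorems for $\log|Y_n|$ and $\log|X_n|$, assuming that $\oF$ is regularly varying and that either $\me\xi$ is finite and $\oF(x)\sim c/x$, or the contribution of the $M_k$'s is negligible. They left aside the situation in which the tail of $\xi^-$ is not lighter than that of $\eta$. For positive $M$ and $Q$, Iksanov, Pilipenko and Samoilenko \cite{IPS} obtained functional limit theorems for $\log Y_n$ when $\xi$ is attracted, without centering, to a stable law. Their results include comparable tails of index $\alpha\in(0,1)$ in the contractive case. Recurrence of $(X_n)$ under \eqref{div} is studied in \cite{ABI,Zerner}.

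All these limit theorems give sufficient conditions. Our aim is to determine exactly when a limit theorem holds. We first show that, in the setting of \eqref{nontriv} and \eqref{div}, the signs of $M$ and $Q$ never affect the growth of $|Y_n|$.

\begin{Theorem}\label{maxterm}
Almost surely,
$$\lim_{n\to\infty}\frac{\sum_{k=1}^n|\Pi_{k-1}Q_k|}{\max_{1\leq k\leq n}|\Pi_{k-1}Q_k|}=\lim_{n\to\infty}\frac{|Y_n|}{\max_{1\leq k\leq n}|\Pi_{k-1}Q_k|}=1,\qquad \lim_{n\to\infty}|Y_n|=\infty.$$
\end{Theorem}

In particular, the divergence in probability in \cite{GM} is almost sure in the contractive case. For sums of i.i.d.\ variables, domination by the largest term requires conditions on the tail, see \cite{Darling,Pruitt87}. Here no such condition appears.

To state the main result, put $\kappa:=-\me\xi/\me\xi^-\in(0,1]$ if $\me\xi^-<\infty$, and $\kappa:=1$ otherwise. Let $E:=[0,\infty]^2\setminus\{(0,0)\}$, with generic point $(z,y)$. We say that {\it condition} (R) holds if $\oF$ is regularly varying at $\infty$ of index $-\alpha$ and one of the following is true.
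\begin{itemize}
\item[(R1)] $\alpha\in(0,1)$, and the measures $\mmp\{x^{-1}(\xi^-,\eta)\in\cdot\}/\oF(x)$ converge vaguely on $E$, as $x\to\infty$, to a Radon measure $\nu$. In this case put $a:=0$.
\item[(R2)] $\alpha=1$, and the limit $a:=\lim_{x\to\infty}\kappa A(x)/(x\oF(x))$ exists in $[0,\infty)$. In this case put $\nu(\dd z,\dd y):=\delta_0(\dd z)\,y^{-2}\dd y$.
\end{itemize}
In both cases $\nu(cB)=c^{-\alpha}\nu(B)$ for $c>0$ and Borel $B\subset E$. Hence $\nu$ does not charge points with an infinite coordinate, and
\begin{equation}\label{nu}
\int(z\wedge1)\,\dd\nu<\infty,\qquad \nu\{y>x\}=x^{-\alpha},\quad x>0.
\end{equation}
Given $a\geq0$ and any measure $\nu$ on $[0,\infty)^2\setminus\{(0,0)\}$ satisfying \eqref{nu}, let $(t_k,z_k,y_k)$ be the atoms of a Poisson random measure with mean measure $\dd t\,\nu(\dd z,\dd y)$, $t>0$. Define the subordinator $\sigma(t):=at+\sum_{t_k\leq t}z_k$ and the processes
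$$\cY(t):=\sup_{t_k\leq t}\big(y_k-\sigma(t_k-)\big)^+,\qquad \cX(t):=\sup_{t_k\leq t}\big(y_k-\sigma(t)+\sigma(t_k)\big)^+,$$
where $\sup\varnothing:=0$. When $\sigma$ is linear, $\cX$ is an extremal shot noise process, see \cite{FY}. Whenever $\oF$ is regularly varying of negative index, $(b_n)$ denotes a positive sequence with $n\oF(b_n)\to1$. The symbol $\Rightarrow$ stands for convergence in distribution.

\begin{Theorem}\label{main}
Whatever the law of $X_0$, the following assertions are equivalent.
\begin{itemize}
\item[\rm (i)] There are $c_n>0$ and $d_n\in\mr$ such that $(\log^+|Y_n|-d_n)/c_n$ has a nondegenerate limit law.
\item[\rm (ii)] There are $c_n>0$ and $d_n\in\mr$ such that $(\log^+|X_n|-d_n)/c_n$ has a nondegenerate limit law.
\item[\rm (iii)] Condition {\rm (R)} holds.
\end{itemize}
If they hold, then
\begin{equation}\label{flt}
\bigg(\frac{\log^+|Y_{[n\cdot]}|}{b_n},\ \frac{\log^+|X_{[n\cdot]}|}{b_n}\bigg)\ \Rightarrow\ \big(\cY(\cdot),\cX(\cdot)\big),\quad n\to\infty,
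\end{equation}
in the Skorokhod space $D([0,\infty),\mr^2)$ with the $J_1$-topology.
\end{Theorem}

\begin{Rem}
The two theorems of \cite{BI} correspond to (R2) with $\me\xi$ finite and $a>0$, and to $\sigma\equiv0$. Under (R1) and for positive $M$ and $Q$, convergence of the first coordinate in \eqref{flt} is essentially contained in \cite{IPS}. As far as we know, the necessity of (R) is new in every case. So are the sufficiency results for the Markov chain and for signed entries when $\sigma$ has jumps, and those for (R2) with $\me\xi=-\infty$ and $a>0$.
\end{Rem}

\begin{Rem}
Every limit law in (i) or (ii) is of the type of $\cY(1)$, whose law is explicit. Under (R2), $\mmp\{\cY(t)\leq x\}=(1+at/x)^{-1/a}$ for $x>0$, read as $e^{-t/x}$ if $a=0$, as in \cite{BI}. Under (R1), for $x>0$,
\begin{equation}\label{series}
\mmp\{\cY(t)\leq x\}=\sum_{k\geq0}\frac{(-tx^{-\alpha})^k}{k!}\prod_{j=0}^{k-1}\psi(j\alpha),\qquad \psi(\theta):=\int\Big(1-\frac{\1_{\{y\leq1\}}}{(1+z)^\theta}\Big)\dd\nu.
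\end{equation}
To see this, put $f_k(t):=\me(x+\sigma(t))^{-k\alpha}\1_{\{\cY(t)\leq x\}}$. The compensation formula and the homogeneity of $\nu$ give $f_k'=-\psi(k\alpha)f_{k+1}$. Also, $0\leq f_k\leq f_k(0)=x^{-k\alpha}$, and $\psi(\theta)=O(\theta^\alpha)$ as $\theta\to\infty$. So the remainder in Taylor's formula for $f_0$ tends to zero, which is \eqref{series}.
\end{Rem}

The results of \cite{BI} are stated with $\log$ in place of $\log^+$. This requires a lower bound for $\min_{k\leq n}|Y_k|$ and $\min_{k\leq n}|X_k|$, whereas the argument in the arXiv version of \cite{BI} bounds the maximum. The next result provides the bound. Its extra condition on $\nu$ holds in both theorems of \cite{BI}.

\begin{Prop}\label{log}
Assume {\rm (R)} and let $T>0$. If $\mmp\{Y_k=0\}=0$ for all $k\in\mn$, then $b_n^{-1}\max_{1\leq k\leq nT}\log^-|Y_k|\tp0$. The same holds with $X_k$ in place of $Y_k$, provided that $\nu\{z>0\}=0$. Under these conditions one may therefore use $\log|Y_{[n\cdot]+1}|$ and $\log|X_{[n\cdot]+1}|$ in \eqref{flt}.
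\end{Prop}

\begin{Rem}
The condition on $\nu$ cannot be omitted. Let $X_0=0$ and $\mmp\{\vartheta>x\}=x^{-\alpha}$ for $x\geq1$, where $\alpha\in(0,1)$. Let a fair coin, independent of $\vartheta$, decide whether $(M,Q)$ is $(e^{-\vartheta},e^{-\vartheta})$ or $(1,e^\vartheta)$. With probability bounded away from zero, exactly one $k\leq n$ has $\vartheta_k>b_n$, this step is of the first kind, and $\vartheta_k>3b_n$. Then $0<X_k\leq e^{-3b_n}(1+ne^{b_n})$.
\end{Rem}

Condition (R) implies that $\rho(x):=J(x)\oF(x)$ is bounded away from zero for large $x$. Consequently, no affine normalization exists when $\rho(x)\to0$. Our last theorem covers this whole regime and uses no regular variation. Put
$$U(\cdot):=\sum_{k\geq0}\mmp\{-\log|\Pi_k|\in\cdot\},\qquad \Lambda(x):=\int_{[0,x]}\oF\,\dd U,$$
and, for large $n$, let $u_n$ solve $J(u_n)=n$.

\begin{Theorem}\label{slow}
Suppose that $\lim_{x\to\infty}\rho(x)=0$. Then $\Lambda(u_n)\to\infty$ and
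\begin{equation}\label{exp}
\lim_{n\to\infty}\mmp\big\{\Lambda(u_n)-\Lambda(\log^+|Y_n|)>s\big\}=e^{-s},\quad s>0.
\end{equation}
Further, put $n(r):=\min\{n:\Lambda(u_n)\geq r\}$. As $r\to\infty$, the finite-dimensional distributions of $\big(\Lambda(\log^+|Y_{n(r+t)}|)-r\big)_{t\in\mr}$ converge to those of $(\pi(t))_{t\in\mr}$, where $\pi(t)$ is the last point in $(-\infty,t]$ of a unit rate Poisson process on $\mr$.
\end{Theorem}

\begin{Rem}
The example singled out in \cite{BI} has $\mmp\{\xi^->x\}\sim x^{-\alpha}\log x$ and $\oF(x)=x^{-\alpha}$ for $x\geq1$, where $\alpha\in(0,1)$. Here $\rho(x)\to0$, so the doubt expressed in \cite{BI} about functional convergence is justified in a strong sense: even (i) fails. Suppose also that $|M|\leq1$, and put $p:=\pi^{-1}\sin(\pi\alpha)$. Then $U([0,x])\sim(p/\alpha)x^\alpha/\log x$, see \cite[Section 8.6]{BGT}. Integration by parts gives $\Lambda(y)-\Lambda(x)=(p+o(1))\log(\log y/\log x)+o(1)$ as $x,y\to\infty$. Since $\log u_n\sim\alpha^{-1}\log n$, relation \eqref{exp} becomes
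$$\lim_{n\to\infty}\mmp\big\{\alpha\log\log^+|Y_n|\leq v\log n\big\}=v^{p},\quad v\in(0,1].$$
Nonlinear normalizations of this kind go back to Pakes \cite{Pakes79,Pakes83}, and we claim no novelty for \eqref{exp} when $M$ is constant. We do not attempt to classify all nonlinear normalizations.
\end{Rem}

Section \ref{tool} contains an occupation estimate on which all the proofs rest. Theorem \ref{maxterm}, Theorem \ref{main}, Proposition \ref{log} and Theorem \ref{slow} are proved in Sections \ref{s3}, \ref{s4}, \ref{s5} and \ref{s6}, in this order.

\section{Main technical tool}\label{tool}

Let $\xi_k:=\log|M_k|$, $\eta_k:=\log^+|Q_k|$, $\zeta:=\kappa\xi^-$ and $\zeta_k:=\kappa\xi_k^-$. Put
$$S_n:=\sum_{k=1}^n\xi_k,\qquad V_n:=\sum_{k=1}^n\zeta_k,\qquad S^*:=\sup_{n\geq0}S_n<\infty,$$
$$T_k:=S_{k-1}+\eta_k,\qquad L_0:=0,\qquad L_n:=\max_{1\leq k\leq n}T_k\geq0,\qquad W_n:=L_n-S_n.$$
The filtration is the one generated by $(M_k,Q_k)_{k\in\mn}$. Letters $C$ and $c$ denote positive constants which may change from line to line.

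Since $A$ is concave and $A(x)=o(x)$, the function $J$ is continuous, nondecreasing and unbounded, with $J\geq1$ and
\begin{equation}\label{J}
J(Kx)\leq KJ(x),\quad K\geq1,\ x>0.
\end{equation}
In particular, \eqref{div} implies $\me\eta=\infty$. We also have
\begin{equation}\label{SV}
\lim_{n\to\infty}S_n/V_n=-1\quad\text{a.s.}
\end{equation}
If $\me\xi^+<\infty$, this is the strong law of large numbers. If $\me\xi^+=\infty$, then $S_n\to-\infty$ a.s.\ forces $\me\xi^-=\infty$ and, by Lemma 8.1 in \cite{Pruitt81}, $\sum_{k\leq n}\xi_k^+/\sum_{k\leq n}\xi_k^-\to0$ a.s.

\begin{Lemma}\label{occ}
{\rm (a)} For each $\delta\in(0,1)$ there is $C_\delta>1$ such that, for all $w>0$,
$$\mmp\{S_k\geq-w\text{ for some }k\geq C_\delta J(w)\}\leq\delta.$$
{\rm (b)} Let $(Z_n)_{n\geq0}$ be an adapted real sequence with $Z_n-Z_{n-1}\geq-\xi_n$ for $n\in\mn$. Let $N$ be the number of its visits to a given closed interval of length $w>0$. Then
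$$\mmp\{N>iCJ(w)\}\leq2^{-i},\quad i\in\mn,\qquad\text{and}\qquad\me N\leq CJ(w),$$
where $C$ depends only on the law of $\xi$. This applies to $Z_n=-S_n$ and to $Z_n=W_n$.

\noindent{\rm (c)} For all $x\in\mr$ and $w,K>0$,
$$\mmp\{T_k\in(x,x+w]\text{ for some }k\in\mn\}\leq\mmp\{S^*>K\}+CJ(w)\oF(x-K).$$
\end{Lemma}

\begin{proof}
(a) By \eqref{SV}, there is $k_0$ such that, with probability at least $1-\delta/2$, $S_k\leq-V_k/2$ for all $k\geq k_0$. Since $1-e^{-\kappa u}\geq\kappa(u\wedge1)/2$ for $u\geq0$,
$$\mmp\{V_j\leq2w\}\leq e^2\big(\me e^{-\zeta/w}\big)^j\leq\exp\big(2-j\kappa/(2J(w))\big).$$
Take $j=\lceil C_\delta J(w)\rceil$, with $C_\delta>k_0$ so large that the right-hand side is at most $\delta/2$.

(b) Let $j:=\lceil C_{1/2}J(w)\rceil$, and let $\tau$ be the time of the $(ij+1)$st visit, $i\geq0$. On $\{\tau<\infty\}$, with conditional probability at least $1/2$,
$$Z_{\tau+k}-Z_\tau\geq S_\tau-S_{\tau+k}>w\quad\text{for all }k\geq j,$$
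and then there are no visits from time $\tau+j$ on. Hence $\mmp\{N>(i+1)j\}\leq\mmp\{N>ij\}/2$, which gives both bounds.

(c) On $\{S^*\leq K\}$, the inclusion $T_k\in(x,x+w]$ implies that $\eta_k>x-K$ and $-S_{k-1}\in[\eta_k-x-w,\eta_k-x]$. As $\eta_k$ is independent of $S_{k-1}$, part (b) bounds the expected number of such $k$ by $CJ(w)\oF(x-K)$.
\end{proof}

\section{Proof of Theorem \ref{maxterm}}\label{s3}

Put $\delta_k:=\exp(-|T_k-L_{k-1}|)=\exp(-|\eta_k-W_{k-1}|)$. The variable $\eta_k$ is independent of $W_{k-1}$. Splitting $\mr$ into unit intervals and applying Lemma \ref{occ}(b), we get
$$\me\sum_{k\geq1}\delta_k=\int\me\sum_{k\geq0}e^{-|y-W_k|}\,\mmp\{\eta\in\dd y\}<\infty.$$
So $\sum_k\delta_k<\infty$ a.s. Since $L_k=L_{k-1}\vee T_k$, we have $e^{T_k}+e^{L_{k-1}}=e^{L_k}(1+\delta_k)$. Summation gives
\begin{equation}\label{ident}
1+\sum_{k=1}^ne^{T_k}=e^{L_n}\Big(1+\sum_{k=1}^n\delta_ke^{L_k-L_n}\Big).
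\end{equation}
Note that $|\Pi_{k-1}Q_k|\leq e^{T_k}$. By \eqref{ident}, $(Y_n)$ converges a.s.\ on the event $\{\sup_nL_n<\infty\}$. This event is therefore null, because $|Y_n|\tp\infty$. Thus $L_n\to\infty$ a.s., and dominated convergence in \eqref{ident} yields $e^{-L_n}\sum_{k\leq n}e^{T_k}\to1$ a.s.

As soon as $L_n>S^*$, any $k\leq n$ with $T_k=L_n$ has $\eta_k>0$, whence $\max_{k\leq n}|\Pi_{k-1}Q_k|=e^{L_n}$. This proves the first limit relation, and the others follow from the triangle inequality. \qed

\medskip

We record the consequence
\begin{equation}\label{YL}
\log^+|Y_n|-L_n\to0,\qquad\log^+|Y_n+\Pi_nX_0|-L_n\to0\quad\text{a.s.}
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s4}

The proof of necessity passes through subsequential limits, for which $\nu$ is not known in advance to be homogeneous. We therefore work with the following pair of conditions:
\begin{equation}\label{C}
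n\mmp\{b_n^{-1}(\zeta,\eta)\in\cdot\}\to\nu\ \text{ vaguely on }E,\qquad n\me\big((\zeta/b_n)\wedge1\big)\to a+\int(z\wedge1)\,\dd\nu.
\end{equation}
It is part of \eqref{C} that $a\in[0,\infty)$, that $\nu$ satisfies \eqref{nu}, and that $\nu$ does not charge points with an infinite coordinate.

\begin{Lemma}\label{RC}
Let $\oF$ be regularly varying of index $-\alpha$, $\alpha\in(0,1]$. Then {\rm (R)} holds if, and only if, \eqref{C} holds as $n\to\infty$ for some pair $(a,\nu)$. The pair is then the one in {\rm (R)}.
\end{Lemma}

\begin{proof}
Since $b_{[1/\oF(x)]}\sim x$, it makes no difference whether the limits in (R) are taken as $x\to\infty$ or along $x=b_n$.

{\sc Case $\alpha<1$.} If $\kappa<1$, then $\me\xi^-<\infty$ and so $\mmp\{\xi^->x\}=o(\oF(x))$. Hence, for every $\kappa$, (R1) is equivalent to the first part of \eqref{C}. That part implies $\mmp\{\zeta>x\}\leq C\oF(x)$ for all $x\geq0$. By Karamata's theorem,
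$$\limsup_{n\to\infty}\int_0^\varepsilon n\mmp\{\zeta>b_nu\}\,\dd u\leq C\varepsilon^{1-\alpha},\quad\varepsilon>0.$$
As $n\me((\zeta/b_n)\wedge1)=\int_0^1n\mmp\{\zeta>b_nu\}\dd u$, the second part of \eqref{C} follows with $a=0$.

{\sc Case $\alpha=1$.} The function $x\oF(x)$ varies slowly, so (R2) gives $\kappa nA(ub_n)/b_n\to a$ for every $u>0$. Therefore
$$n\mmp\{\xi^->2ub_n\}\leq\frac{n(A(2ub_n)-A(ub_n))}{ub_n}\to0$$
and $n\me((\zeta/b_n)\wedge1)=\kappa nA(b_n/\kappa)/b_n\to a$. This is \eqref{C}. Conversely, the function $(z/\kappa)\wedge1-(z\wedge1)/\kappa$ is bounded, continuous and zero near $z=0$. So \eqref{C} implies that $nA(b_n)/b_n=n\me((\zeta/(\kappa b_n))\wedge1)$ has a finite limit, which is (R2).
\end{proof}

\begin{Prop}\label{suff}
Let $\oF$ be regularly varying of index $-\alpha$, $\alpha\in(0,1]$. If \eqref{C} holds along a subsequence, then so does \eqref{flt}.
\end{Prop}

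\begin{proof}
All limits are taken along the subsequence. The second part of \eqref{C} implies $b_n\geq cn$.

{\sc Step 1: the maximal terms.} Fix $\lambda,\mu\geq0$. The function $1-e^{-\lambda z-\mu y^2}-\lambda(z\wedge1)$ is bounded and continuous on $[0,\infty)^2$, and it is $O(z^2+y^2)$ near the origin. By \eqref{C} and Karamata's theorem, for $\varepsilon\in(0,1)$,
$$\limsup_{n}\ nb_n^{-2}\,\me\big(\zeta^2\1_{\{\zeta\leq\varepsilon b_n\}}+\eta^2\1_{\{\eta\leq\varepsilon b_n\}}\big)\leq C\varepsilon.$$
Hence \eqref{C} gives
$$n\me\big(1-e^{-\lambda\zeta/b_n-\mu\eta^2/b_n^2}\big)\to a\lambda+\int\big(1-e^{-\lambda z-\mu y^2}\big)\dd\nu.$$
The limit is the Laplace exponent of the L\'evy process $(\sigma,\chi)$, where $\chi(t):=\sum_{t_k\leq t}y_k^2$. For rescaled random walks in $\mr^d$, convergence at time $1$ to a L\'evy process implies convergence in the $J_1$-topology (Skorokhod's theorem, \cite[Theorem 16.14]{Kall}). Thus
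\begin{equation}\label{levy}
\Big(b_n^{-1}V_{[n\cdot]},\ b_n^{-2}\sum_{k\leq[n\cdot]}\eta_k^2\Big)\ \Rightarrow\ (\sigma,\chi)
\end{equation}
in $D([0,\infty),\mr^2)$. Combining this with \eqref{SV}, we obtain, for each $T>0$,
\begin{equation}\label{SVunif}
b_n^{-1}\max_{k\leq nT}|S_k+V_k|\tp0.
\end{equation}

For nondecreasing c\`adl\`ag $f$ and $g$ with $f(0)=g(0)=0$, put $f(0-)=g(0-):=0$, $\Delta g(s):=g(s)-g(s-)$ and
$$G(f,g)(t):=\Big(\sup_{s\leq t}\big(\sqrt{\Delta g(s)}-f(s-)\big),\ \sup_{s\leq t}\big(\sqrt{\Delta g(s)}+f(s)\big)-f(t)\Big).$$
The function $G(f,g)$ is c\`adl\`ag, because $\Delta g(s)\to0$ as $s\downarrow t$. The map $G$ commutes with time changes and is continuous for locally uniform convergence. It is therefore continuous in the $J_1$-topology. Also, $G(\sigma,\chi)=(\cY,\cX)$. Put $R_0:=0$ and
$$R_k:=\max_{1\leq i\leq k}(\eta_i+S_k-S_i),\quad k\in\mn.$$
Applying $G$ to \eqref{levy} and using \eqref{SVunif}, we conclude that
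\begin{equation}\label{LR}
b_n^{-1}\big(L_{[n\cdot]},R_{[n\cdot]}\big)\ \Rightarrow\ (\cY,\cX).
\end{equation}

{\sc Step 2: no cancellation.} By \eqref{YL}, $\sup_k|\log^+|Y_k|-L_k|<\infty$ a.s. It remains to compare $R_k$ with $\log^+|X_k|$, where
$$X_k=\Pi_kX_0+\sum_{i=1}^kQ_i\Pi_k/\Pi_i.$$
Fix $T,\varepsilon>0$ and put $N:=[nT]$. Call $i\leq N$ {\it large} if $\eta_i>\varepsilon b_n$. Consider the event on which
\begin{itemize}
\item[(a)] $\log^+|X_0|\leq\varepsilon b_n$, and $S_k-S_i\leq\varepsilon b_n$ whenever $0\leq i\leq k\leq N$;
\item[(b)] $|(\eta_j-S_j)-(\eta_i-S_i)|>\sqrt n$ whenever $i<j$ are both large.
\end{itemize}
The probability of (a) tends to $1$ by \eqref{SVunif}, since $(V_k)$ is nondecreasing. The difference in (b) equals $\eta_j-\xi_j-\eta_i-(S_{j-1}-S_i)$, and $S_{j-1}-S_i$ is independent of $(\eta_i,\xi_j,\eta_j)$. Summing over $j$ with the help of Lemma \ref{occ}(b), and then over $i$, we see that (b) fails with probability at most
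$$CN\,\oF(\varepsilon b_n)^2J(2\sqrt n)=O(n^{-1/2}).$$

Assume (a) and (b), and let $k\leq N$ with $n$ large. The term $\Pi_kX_0$, and each term whose index is not large, has modulus at most $e^{2\varepsilon b_n}$. A term with large index $i$ has modulus $\exp(\eta_i+S_k-S_i)$. Hence $\log^+|X_k|\leq R_k+3\varepsilon b_n$. If $R_k>3\varepsilon b_n$, then one term has modulus $e^{R_k}$, and each of the at most $N$ others has modulus at most $e^{R_k-\sqrt n}$. In this case $|X_k|\geq e^{R_k}/2$. Altogether,
$$\max_{k\leq N}\big|\log^+|X_k|-R_k\big|\leq3\varepsilon b_n,$$
and \eqref{flt} follows from \eqref{LR}.
\end{proof}

We need two properties of $\cY$, valid for every pair $(a,\nu)$ allowed in \eqref{C}. The process passes a level $x>0$ at the first $t_k$ with $y_k>x+\sigma(t_k-)$. The compensation formula gives
$$\mmp\{\cY(s)>x\}=\me\int_0^s\1_{\{\cY(t)\leq x\}}(x+\sigma(t))^{-\alpha}\,\dd t,$$
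and so, by dominated convergence,
\begin{equation}\label{tails}
\mmp\{\cY(s)>x\}\sim sx^{-\alpha}
\end{equation}
both as $x\to\infty$ with $s$ fixed and as $s\to0$ with $x$ fixed. Also,
\begin{equation}\label{low}
\mmp\{\cY(s)\leq x\}\geq\mmp\{y_k\leq x\text{ whenever }t_k\leq s\}=\exp(-sx^{-\alpha})>0.
\end{equation}

\medskip
\noindent{\sc Proof that (iii) implies \eqref{flt}, (i) and (ii).} Lemma \ref{RC} and Proposition \ref{suff} give \eqref{flt}. The process $\cY$ has no fixed discontinuities, and $\cY(1)$ is nondegenerate by \eqref{tails}. So (i) holds, and so does (ii) in view of \eqref{YL}.

\medskip
\noindent{\sc Proof that (i) or (ii) implies (iii).} Lemma \ref{occ}(c) with $K=x/2$, together with $L_n\to\infty$, shows that $\sup_x\mmp\{x<L_n\leq x+w\}\to0$ for every $w>0$. By \eqref{YL}, the same is true of $\log^+|Y_n|$ and $\log^+|X_n|$. Hence either of (i) and (ii) forces $c_n\to\infty$ and
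\begin{equation}\label{hyp}
(L_n-d_n)/c_n\ \Rightarrow\ Z
\end{equation}
with $Z$ nondegenerate. Put $\eta_n^*:=\max_{k\leq n}\eta_k$ and $\oS_n:=\sum_{k\leq n}|\xi_k|$. Let $L_l^{(1)},L_l^{(2)},\ldots$ be the independent copies of $L_l$ built from consecutive blocks of $l$ vectors $(\xi_k,\eta_k)$.

\smallskip
{\sc Step 1: $n\leq CJ(c_n)$.} Suppose that $J(c_n)/n\to0$ along a subsequence, to which we restrict attention. Put $w_n:=c_n(n/J(c_n))^{1/2}$. Then $w_n/c_n\to\infty$, and $J(w_n)/n\to0$ by \eqref{J}. We claim that
\begin{equation}\label{gap}
\mmp\{L_n<T_k\leq L_n+w_n\text{ for some }k>n\}\to0.
\end{equation}
Condition on the first $n$ steps and use Lemma \ref{occ}(c) with $x=W_n$. For any $K>0$, the probability in \eqref{gap} is at most
$$\mmp\{S^*>K\}+\mmp\{W_n-K<\eta^*_{[n/2]}\}+CJ(w_n)\,\me\oF(\eta^*_{[n/2]}).$$
The third term tends to zero, because $\me\oF(\eta_j^*)=\mmp\{\eta_{j+1}>\eta_j^*\}\leq1/(j+1)$. So does the second: $W_n-\eta^*_{[n/2]}\geq\min_{0\leq k<n/2}(S_k-S_n)$, and this minimum has the law of $\min_{n/2<k\leq n}(-S_k)$, which tends to $\infty$. Letting $K\to\infty$ proves \eqref{gap}.

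Choose $\varepsilon\in(0,1)$ such that all atoms of $Z$ have mass less than $1-\varepsilon$. Let $n'$ be the smallest $k>n$ with $\mmp\{L_k>L_n\}\geq\varepsilon$. We have $\mmp\{L_k>L_{k-1}\}\leq\mmp\{\eta_k>-S_{k-1}\}\to0$ as $k\to\infty$, and therefore $\mmp\{L_{n'}>L_n\}\to\varepsilon$. With $v_n:=(c_nw_n)^{1/2}$, relations \eqref{hyp} and \eqref{gap} yield
$$\mmp\{|L_{n'}-d_n|\leq v_n\}\to1-\varepsilon,\qquad\mmp\{L_{n'}-d_n\geq w_n-v_n\}\to\varepsilon.$$
Now $v_n=o(w_n)$ and $(L_{n'}-d_{n'})/c_{n'}$ is tight, so $w_n=O(c_{n'})$. Hence $v_n=o(c_{n'})$, and $Z$ has an atom of mass at least $1-\varepsilon$. This is a contradiction.

\smallskip
{\sc Step 2: $(\oS_n/c_n)$ is tight.} Fix $j\in\mn$. The inequalities $L_n\leq L_{jn}\leq S^*+\max_{i\leq j}L_n^{(i)}$ show that $(L_{jn}-d_n)/c_n$ is tight. Since $(L_{jn}-d_{jn})/c_{jn}$ has a nondegenerate limit, $c_{jn}=O(c_n)$. By Step 1,
$$\mmp\{V_n\geq c_{jn}\}\leq\frac{\me(V_n\wedge c_{jn})}{c_{jn}}\leq\frac{n}{J(c_{jn})}\leq\frac Cj,$$
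with $C$ independent of $j$ and $n$. So $(V_n/c_n)$ is tight. Finally, $\oS_n=2V_n/\kappa+S_n\leq2V_n/\kappa+S^*$.

\smallskip
{\sc Step 3: the limit points of $(\eta_n^*-d_n)/c_n$.} This sequence is tight, because $|L_n-\eta_n^*|\leq\oS_n$. Let $H$ be its limit law along a subsequence, to which we restrict attention. Fix $j\in\mn$ and put $l:=[n/j]$.

We first check that $H$ is nondegenerate. If $H=\delta_h$, then the identity $\mmp\{\eta_l^*\leq x\}=\mmp\{\eta_n^*\leq x\}^{l/n}$ shows that $(\eta_l^*-d_n)/c_n\tp h$ as well. We have
$$\eta_l^*-\oS_l\leq L_n\leq\eta_n^*+S^*.$$
By exchangeability, $\me(\oS_l\mid\oS_n)\leq\oS_n/j$, so $\mmp\{\oS_l>j^{-1/2}\oS_n\}\leq j^{-1/2}$. Letting $n\to\infty$ and then $j\to\infty$, and using Step 2, we get $Z=h$ a.s., which is false.

Next, put $L_{n,j}:=\max_{i\leq j}L_l^{(i)}$. Choose $k^*$ uniformly among the indices $k\leq jl$ with $\eta_k=\eta^*_{jl}$. Let $\Delta$ be the sum of $|\xi_k|$ over the other indices in the block of $k^*$. Then
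$$\eta_{jl}^*-\Delta\leq L_{n,j}\leq\eta^*_{jl}+\max_{i\leq j}S^{*(i)},$$
where each $S^{*(i)}$ has the law of $S^*$. Given the unordered collection of the first $jl$ vectors, each vector other than the chosen one shares its block with probability $(l-1)/(jl-1)\leq1/j$. Hence $\mmp\{\Delta>j^{-1/2}\oS_n\}\leq j^{-1/2}$. Also, $\mmp\{\eta_{jl}^*\neq\eta_n^*\}\leq j/n$. By Step 2,
\begin{equation}\label{blocks}
\lim_{j\to\infty}\limsup_{n}\mmp\{|L_{n,j}-\eta_n^*|>\varepsilon c_n\}=0,\quad\varepsilon>0.
\end{equation}

Let $Z_j^*$ be the maximum of $j$ independent copies of $Z$; it is nondegenerate. By \eqref{hyp}, $(L_{n,j}-d_l)/c_l\Rightarrow Z_j^*$. On the other hand, $(L_{n,j}-d_n)/c_n$ is tight. So along a further subsequence it converges in law to $\beta_jZ_j^*+\gamma_j$, for some $\beta_j\geq0$ and $\gamma_j\in\mr$. By \eqref{blocks}, the law of $\beta_jZ_j^*+\gamma_j$ converges to $H$ as $j\to\infty$; in particular, $\beta_j>0$ for large $j$. Thus $Z$ lies in the maximum domain of attraction of $H$. By the Fisher--Tippett--Gnedenko theorem and convergence of types, $H$ is an extreme value law, and its type depends only on the law of $Z$, not on the subsequence.

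\smallskip
{\sc Step 4: regular variation.} Extreme value distribution functions are continuous, and strictly increasing on their supports. Let $q_n(p)$ be the $p$-quantile of $\eta_n^*$. By Step 3, $(\eta_n^*-q_n(1/3))/(q_n(2/3)-q_n(1/3))$ has the same nondegenerate limit law along all the subsequences considered there, hence along the full sequence. So $\eta$ belongs to a maximum domain of attraction.

Nonnegative variables in the Gumbel and Weibull domains have finite mean, while the Fr\'echet domain of index $\alpha$ consists of the laws whose tails vary regularly with index $-\alpha$, see \cite[Section 3.3]{EKM}. Since $\me\eta=\infty$, the tail $\oF$ is regularly varying of index $-\alpha$ for some $\alpha\in(0,1]$. Then $\eta_n^*/b_n$ has a Fr\'echet limit. By convergence of types, $c_n/b_n$ is bounded away from $0$ and $\infty$, and $d_n/b_n$ is bounded.

\smallskip
{\sc Step 5: removing the centering.} We now know that $n/J(b_n)$ is bounded and that $(V_n/b_n)$ is tight. Hence $n\me((\zeta/b_n)\wedge1)$ is bounded, and $\limsup_nn\mmp\{\zeta>Kb_n\}\to0$ as $K\to\infty$. By vague compactness, every subsequence has a further subsequence along which \eqref{C} holds for some pair $(a,\nu)$; here $a\geq0$ by Fatou's lemma. We may also arrange that $c_n/b_n\to\beta>0$ and $d_n/b_n\to\gamma$.

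By \eqref{LR} and \eqref{hyp}, the corresponding $\cY(1)$ has the law of $\beta Z+\gamma$. Relation \eqref{tails} gives $\mmp\{Z>x\}\sim(\beta x)^{-\alpha}$ as $x\to\infty$, and \eqref{low} gives $\gamma=-\beta\,{\rm ess\,inf}\,Z$. So $\beta$ and $\gamma$ do not depend on the subsequence, and $L_n/b_n\Rightarrow Z_0:=\beta Z+\gamma$ along the full sequence. Since $b_{[nt]}/b_n\to t^{1/\alpha}$, for {\it every} subsequential limit $(a,\nu)$ we have
\begin{equation}\label{selfsim}
\cY(t)\overset{d}{=}t^{1/\alpha}Z_0,\quad t>0.
\end{equation}

\smallskip
{\sc Step 6: the law of $Z_0$ determines $(a,\nu)$.} Fix $s,x>0$. We have $\cY(s+t)=\cY(s)\vee(\cY'(t)-\sigma(s))$, where $\cY'$ is a copy of $\cY$ independent of $(\cY(s),\sigma(s))$. Take $Z_0$ independent of this pair. By \eqref{selfsim}, for $t>0$,
$$\mmp\{\cY(s)\leq x,\ t^{1/\alpha}Z_0>x+\sigma(s)\}=\mmp\{s^{1/\alpha}Z_0\leq x<(s+t)^{1/\alpha}Z_0\}.$$
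Let $q\in(0,1)$ and integrate both sides against $qt^{-q-1}\dd t$ over $(0,\infty)$. The left-hand side becomes
$$\me Z_0^{\alpha q}\cdot\me(x+\sigma(s))^{-\alpha q}\1_{\{\cY(s)\leq x\}},$$
and $0<\me Z_0^{\alpha q}<\infty$ by \eqref{tails}. The right-hand side depends only on the law of $Z_0$. So this law determines, on an interval, the Laplace transform of the measure $\mmp\{\log(x+\sigma(s))\in\cdot\,,\ \cY(s)\leq x\}$. It thus determines the measure itself, and with it $\me e^{-\lambda\sigma(s)}\1_{\{\cY(s)\leq x\}}$ for all $\lambda\geq0$.

The event $\{\cY(s)\leq x\}$ contains the event $\{y_k\leq x\text{ whenever }t_k\leq s\}$. By \eqref{tails} and \eqref{low}, their probabilities differ by $o(s)$ as $s\to0$. The exponential formula for Poisson random measures now gives
$$\lim_{s\to0}\frac{1-\me e^{-\lambda\sigma(s)}\1_{\{\cY(s)\leq x\}}}{s}=x^{-\alpha}+a\lambda+\int\big(1-e^{-\lambda z}\big)\1_{\{y\leq x\}}\,\dd\nu.$$
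By uniqueness in the L\'evy--Khintchine formula, applied for each $x>0$, these limits determine $a$ and the restriction of $\nu$ to $\{z>0\}$. The restriction to $\{z=0\}$ is then fixed by \eqref{nu}.

All subsequential limits $(a,\nu)$ therefore coincide, and \eqref{C} holds along the full sequence. Lemma \ref{RC} yields (R). \qed

\section{Proof of Proposition \ref{log}}\label{s5}

By Theorem \ref{maxterm}, $\inf_{k\geq1}|Y_k|>0$ a.s.\ if no $Y_k$, $k\in\mn$, vanishes. This proves the first assertion. For the second we use conditional symmetrization, a classical device for perpetuities (see \cite{GM}), together with Lemma \ref{occ}. Put
$$D_i:=Q_{2i-1}(1-M_{2i})-Q_{2i}(1-M_{2i-1}),\quad i\in\mn.$$
If $D_1=0$ a.s., then fixing a typical value of $(M_2,Q_2)$ with $M_2\neq1$ contradicts \eqref{nontriv}. So there is $K>0$ such that $p:=\mmp\{e^{-K}\leq|D_1|\leq e^K\}>0$. We claim that, for all $m\in\mn$, $x\in\mr$ and $\delta>0$,
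\begin{equation}\label{anti}
\mmp\Big\{|\Psi_1\circ\ldots\circ\Psi_{2m}(x)|<\tfrac12\delta e^{-K},\ \min_{0\leq j\leq2m}|\Pi_j|\geq\delta\Big\}\leq Ce^{-c\sqrt m}.
\end{equation}

Condition on the unordered pairs $\{\Psi_{2i-1},\Psi_{2i}\}$, $i\leq m$. They determine the numbers $v_i:=|\Pi_{2i-2}D_i|$. Conditionally, $\Psi_1\circ\ldots\circ\Psi_{2m}(x)$ is distributed as a constant plus $\frac12\sum_{i\leq m}\pm v_i$, with independent fair signs.

Call $i$ {\it good} if $e^{-K}\leq|D_i|\leq e^K$. Take the first good index $i\leq m$, discard all later $i'$ with $|S_{2i'-2}-S_{2i-2}|\leq2K+1$, take the next remaining good index, and so on. This selection depends only on the unordered pairs. With probability at least $1-Ce^{-cm}$ there are at least $pm/2$ good indices. By Lemma \ref{occ}(b), with probability at least $1-Cme^{-c\sqrt m}$ each round removes at most $\sqrt m$ indices. So, outside an event of probability at most $Ce^{-c\sqrt m}$, we select $r\geq p\sqrt m/2$ indices.

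Any two selected $v_i$ differ by a factor greater than $2$. Hence the $2^r$ sums $\frac12\sum\pm v_i$ over the selected indices are separated from each other by at least the smallest selected $v_i$. That number is at least $\delta e^{-K}$ if $\min_{i\leq m}|\Pi_{2i-2}|\geq\delta$. Given the remaining signs, at most one of the $2^r$ choices then leads to the event in \eqref{anti}. This proves the claim.

Now fix $\varepsilon>0$, and put $N:=[nT]$ and $l:=[\sqrt n]$. As $\nu\{z>0\}=0$, relations \eqref{levy} and \eqref{SVunif} show that $S_{[nt]}/b_n\to-at$ in probability, locally uniformly in $t$. So the event
$$\Omega_n:=\{S_k-S_j\geq-\varepsilon b_n\text{ whenever }0\leq j\leq k\leq N\text{ and }k-j\leq2l\}$$
has probability tending to $1$. For $2\leq k\leq N$, let $m:=[k/2]\wedge l$ and write $X_k=\Psi_k\circ\ldots\circ\Psi_{k-2m+1}(X_{k-2m})$. Condition on $X_{k-2m}$ and apply \eqref{anti} with $\delta=e^{-\varepsilon b_n}$. For any $k_0\in\mn$ this gives
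$$\mmp\Big\{\Omega_n,\ \min_{k_0<k\leq N}|X_k|<\tfrac12e^{-K-\varepsilon b_n}\Big\}\leq C\sum_{k>k_0}e^{-c\sqrt{[k/2]}}+CNe^{-c\sqrt l}.$$
Since $X_1,\ldots,X_{k_0}$ are a.s.\ nonzero, letting $n\to\infty$ and then $k_0\to\infty$ proves the second assertion. Finally, a time shift by $1/n$ does not affect $J_1$-convergence. \qed

\section{Proof of Theorem \ref{slow}}\label{s6}

For $0<x\leq y$, put
$$N(x,y):=\#\{k\in\mn:x<-S_{k-1}\leq y,\ T_k>0\},\qquad K(x,y):=\sum_{k\geq0}g(-S_k),$$
where $g:=\oF\1_{(x,y]}$. Both variables have mean $\Lambda(y)-\Lambda(x)$. By Lemma \ref{occ}(b),
\begin{equation}\label{Lam}
0\leq\Lambda(y)-\Lambda(x)\leq C\rho(x)J(y)/J(x),
\end{equation}
and the jumps of $\Lambda$ tend to zero at $\infty$. Further, $\Lambda(\infty)=\infty$. Otherwise the Borel--Cantelli lemma would give $T_k\leq0$ for all large $k$, contrary to $L_n\to\infty$. By \eqref{Lam} and \eqref{YL}, we have $\Lambda(u_{n+1})-\Lambda(u_n)\to0$, and we may replace $\log^+|Y_n|$ by $L_n$ in the theorem.

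\smallskip
{\sc Step 1: ${\rm Var}\,K(x,y)\to0$ if $x\to\infty$ and $\Lambda(y)-\Lambda(x)$ stays bounded.} Put $\gamma(u):=\int g(u+v)U(\dd v)$ and $\Theta:=\sup_{u\in\mr}\gamma(u)<\infty$. By the strong Markov property, the supremum may be restricted to $u\in(x,y]$. For such $u$, split the integral into the ranges $v>u$, $-u/2\leq v\leq u$ and $v<-u/2$. For the second range use Lemma \ref{occ}(b), and for the third use the strong Markov property at the first passage of $(S_k)$ above $u/2$. We obtain
$$\gamma(u)\leq\Lambda(y)-\Lambda(u)+C\rho(u/2)+\mmp\{S^*>u/2\}\,\Theta.$$
Hence $\Theta$ stays bounded, and $\gamma(u)\leq\Lambda(y)-\Lambda(u)+o(1)$ uniformly in $u\in(x,y]$. It follows that
$$\me K(x,y)^2\leq2\int_{(x,y]}\gamma(u)\,\dd\Lambda(u)\leq\big(\Lambda(y)-\Lambda(x)\big)^2+o(1).$$

\smallskip
{\sc Step 2: Poisson approximation.} Let $B$ be a union of a bounded number of intervals $(x,y]$, varying so that $\inf B\to\infty$ and $\int_B\dd\Lambda\to s<\infty$. Put $A_k:=\{-S_{k-1}\in B,\ T_k>0\}$. Its conditional probability given the first $k-1$ steps is $p_k:=\oF(-S_{k-1})\1_{\{-S_{k-1}\in B\}}$. We have $\sup_kp_k\leq\oF(\inf B)\to0$, and $\sum_kp_k\tp s$ by Step 1.

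Stop the martingale $\prod_{k\leq m}\1_{A_k^c}/(1-p_k)$, $m\geq0$, at the last $m$ with $p_1+\ldots+p_m\leq s+1$, if there is one. This is a stopping time, because $(p_k)$ is predictable. The stopped martingale has mean $1$ and is bounded by $e^{2(s+1)}$ once $\oF(\inf B)\leq1/2$. Its terminal value differs from $e^s\1_{\{\text{no }A_k\text{ occurs}\}}$ by a quantity that tends to zero in probability. Therefore
\begin{equation}\label{pois}
\mmp\{\text{no }A_k\text{ occurs}\}\to e^{-s}.
\end{equation}

\smallskip
{\sc Step 3: if $x\leq u_n$ and $x\to\infty$, then $\{L_n\leq x\}$ and $\{N(x,u_n)=0\}$ differ by an event of vanishing probability.} Suppose that $L_n>x$ and $N(x,u_n)=0$. Then some $k\leq n$ has $T_k>x$ and either $-S_{k-1}\leq x$ or $-S_{k-1}>u_n$. The first possibility has probability at most
$$\mmp\{S^*>x/2\}+\oF(x/2)\,U([-x/2,x])\leq\mmp\{S^*>x/2\}+C\rho(x/2).$$
The second has probability at most $n\oF(u_n)=\rho(u_n)$.

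Suppose now that $L_n\leq x$ and $N(x,u_n)\geq1$. Then some $k$ counted in $N(x,u_n)$ has either $T_k\leq x$ or $k>n$. In the first case $\eta_k>x$ and $-S_{k-1}\in[\eta_k-x,\eta_k]$, which has probability at most $C\rho(x)$ by Lemma \ref{occ}(b). For the second case, fix $\delta\in(0,1)$ and let $w_n$ solve $C_\delta J(w_n)=n$. By Lemma \ref{occ}(a) and \eqref{Lam}, its probability is at most
$$\delta+\me N(w_n,u_n)\leq\delta+CC_\delta\,\rho(w_n)\to\delta.$$
As $\delta$ is arbitrary, Step 3 is complete.

\smallskip
{\sc Step 4: conclusion.} Let $s_i<t_i$ for $i=1,\ldots,j$. As $r\to\infty$, let $n_i$ and $x_i$ be such that $\Lambda(u_{n_i})-r\to t_i$ and $\Lambda(x_i)-r\to s_i$. The choice $n_i=n(r+t_i)$ is admissible, and such $x_i$ exist because the jumps of $\Lambda$ vanish at $\infty$. Apply \eqref{pois} with $B=\bigcup_i(x_i,u_{n_i}]$. Together with Step 3, and with $|\cdot|$ denoting Lebesgue measure, this gives
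$$\mmp\{L_{n_i}\leq x_i,\ i\leq j\}\to\exp\Big(-\Big|\bigcup_{i\leq j}(s_i,t_i]\Big|\Big)=\mmp\{\pi(t_i)\leq s_i,\ i\leq j\}.$$
The limit is continuous in $s_1,\ldots,s_j$, and $\Lambda$ is nondecreasing. So the events on the left may be replaced by $\{\Lambda(L_{n_i})-r\leq s_i\}$, which proves the convergence of finite-dimensional distributions. Taking $j=1$, $t_1=0$, $n_1=n$ and $r=\Lambda(u_n)$ gives \eqref{exp}. \qed

\end{document}
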